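# Reacting Cnoidal Waves in Ultracold Chemistry

Claude

*Autonomous unpublished manuscript*

## Abstract

We construct exact periodic waves of an atom-molecular Bose-Einstein condensate in which association and dissociation alternate. Previously known cnoidal waves need tuned scattering strengths, and their local reaction rate is identically zero. The new waves react, and they exist on an open half of the space of scattering strengths, for an explicit range of energy mismatch. Their atomic and molecular densities are modulated in phase or out of phase. When the interaction matrix is nonsingular, we prove that there are no other current-carrying atom-molecule waves with densities polynomial in $\mathrm{cn}^2$. We establish nonlinear orbital stability against co-periodic perturbations in two regimes, one of which reaches every elliptic modulus. For arbitrary scattering strengths, we also obtain a stable set of reacting waves as ground states at fixed momentum on a ring.

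## Introduction

In a Bose-Einstein condensate the reaction $A+A\rightleftarrows A_2$ is a coherent process between matter waves. This collective chemistry was predicted by Heinzen et al. [1] and has been observed in a degenerate gas [2]. Its mean-field equations are those of second-harmonic generation with Kerr terms. In a uniform sample the populations oscillate as elliptic functions of time [3,4].

Less is known about reactions with spatial structure. Exact bright solitons [5] and droplets [6] have been found, and stable periodic arrays have been computed for purely quadratic media [7]. Modak, Das, Mishra and Panigrahi [8] proposed cnoidal waves as ultracold chemical oscillations. Their waves require either $g_a=16g_m$ and $g_{am}^2=g_ag_m$, or $g_a=2g_{am}$. Moreover, their profiles are real and the molecular carrier phase is twice the atomic one. Equation (3) below then shows that the net conversion vanishes at every point.

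The closest earlier result is the bright-grey soliton of Mishra, Das, Rai Dastidar and Panigrahi [9]. It does react and needs no tuning, and the combinations of couplings used below already appear in it. It was studied further in Ref. [10], which states that it has no periodic cnoidal counterpart.

Here we show that such counterparts exist, together with an in-phase family that ends in a grey-grey soliton (Theorem 2). Both follow from an exact reduction of the dispersive equations to the first-order wave-mixing equations of Armstrong et al. [3]. We then prove that the family is complete among current-carrying cnoidal waves (Theorem 3) and identify stable members (Theorem 4). Before that, a variational argument gives stable reacting waves for all scattering strengths, though not in closed form (Theorem 1).

## Model

We use the quasi-one-dimensional equations of Ref. [8] without a trap. Write $\gamma=\sqrt2\,\alpha\neq0$, where $\alpha$ is the photoassociation strength, and let $n_a=|\psi_a|^2$, $n_m=|\psi_m|^2$. Then

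$$
\begin{aligned}
i\partial_t\psi_a&=-\tfrac12\psi_a''+(g_an_a+g_{am}n_m)\psi_a+\gamma\psi_m\bar\psi_a,\\
i\partial_t\psi_m&=-\tfrac14\psi_m''+(\epsilon+g_{am}n_a+g_mn_m)\psi_m+\tfrac\gamma2\psi_a^2 .
\end{aligned}\tag{1}
$$

Put $j_a=\mathrm{Im}\,\bar\psi_a\psi_a'$, $j_m=\mathrm{Im}\,\bar\psi_m\psi_m'$ and $Z=\psi_m\bar\psi_a^2=X+iY$. The number $N=\int(n_a+2n_m)$, the momentum $P=\int(j_a+j_m)$ and the energy

$$
E=\int\Big[\tfrac12|\psi_a'|^2+\tfrac14|\psi_m'|^2+\epsilon n_m+\tfrac12g_an_a^2+g_{am}n_an_m+\tfrac12g_mn_m^2+\gamma X\Big]\tag{2}
$$

are conserved. The two species obey the balance laws

$$
\partial_tn_a+j_a'=-2R,\qquad \partial_tn_m+\tfrac12j_m'=R,\qquad R=-\gamma Y .\tag{3}
$$

Thus $R$ is the local rate of molecule production. We call a solution *reacting* if $R\not\equiv0$.

A travelling wave has the form $\psi_a=u(\xi)e^{i\vartheta}$, $\psi_m=w(\xi)e^{2i\vartheta}$, with $\xi=x-vt$ and $\vartheta=vx-(\mu+v^2/2)t$. Its *profile* $(u,w)$ solves

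$$
u''=2V_au+2\gamma w\bar u,\qquad w''=4V_mw+2\gamma u^2,\tag{4}
$$

where $V_a=g_an_a+g_{am}n_m-\mu$ and $V_m=\epsilon+g_{am}n_a+g_mn_m-2\mu$. Profiles are real analytic.

For a profile, $j_a$ and $j_m$ will denote the currents of $u$ and $w$. Then $j_a'=2\gamma Y=-j_m'$, so the total current $J=j_a+j_m$ is constant. The definition of $Z$ gives

$$
X^2+Y^2=n_a^2n_m,\qquad XY'-YX'=n_a(n_aj_m-2n_mj_a).\tag{5}
$$

**Lemma.** *A non-reacting profile with $u\not\equiv0$ is either a plane wave, with $u\propto e^{iq\xi}$ and $w\propto e^{2iq\xi}$, or is real up to a constant rotation $(e^{i\theta}u,e^{2i\theta}w)$.*

*Proof.* By (4), $w\not\equiv0$. Since $Y\equiv0$, both currents are constant, and (5) gives $n_aj_m=2n_mj_a$.

If $j_a=0$, the phase of $u$ is constant on an interval. By analyticity $u$ is real after a rotation, and then so is $w$.

If $j_a\ne0$, then $u=re^{i\theta}$ and $w=\sigma re^{2i\theta}$, with $\theta'=j_a/r^2$ and a real constant $\sigma\neq0$. Equations (4) give

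$$
\frac{r''}{r}=\frac{j_a^2}{r^4}+2V_a+2\gamma\sigma r=\frac{4j_a^2}{r^4}+4V_m+\frac{2\gamma r}{\sigma}.
$$

After multiplication by $r^4$, the last equality is a polynomial equation for $r$ with constant term $3j_a^2\neq0$. Hence $r$ is constant. ∎

## Ground state configuration

Consider a ring of length $L$. With $\|\cdot\|$ the $L^2$ norm, every field satisfies

$$
\sup|\psi|^2\le\|\psi\|^2/L+\|\psi\|\,\|\psi'\|.\tag{6}
$$

Hence $N$ and $E$ bound the $H^1$ norm. Since $H^1$ is an algebra, Eq. (1) is globally well posed in $H^1$. Set $\nu=N/L$, $g=\max(|g_a|,|g_m|,|g_{am}|)$ and $g_-=\max(0,-g_m)$.

**Theorem 1.** *Let $g_a,g_m,g_{am}$ be arbitrary, let $0<P<\pi N/L$, and suppose*

$$
\epsilon\ge\frac{3\pi^2}{L^2}+3g\nu+\frac{g_-^2N^2}{10}-\frac{|\gamma|\sqrt\nu}{5}.\tag{7}
$$

*The minimizers of $E$ at fixed $N$ and $P$ form a nonempty compact set, stable in $H^1$, and each is a reacting travelling wave. There is $r_0>0$ such that every solution starting sufficiently close to this set has $\int\max(\pm R,0)\,dx\ge r_0$, for both signs and all times.*

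The right side of (7) is negative for $\nu=L^{-3}$ and large $L$. If $g_m\ge0$, it is also negative for any small fixed $\nu$ and large $L$. So all scattering strengths and all $\epsilon\ge0$ are covered.

*Proof.* We use the compactness argument of Cazenave and Lions [11]. The constraints are met by the trial state below. Take any sequence along which $N$ and $P$ tend to the prescribed values and $E$ tends to the constrained infimum. It is bounded in $H^1$, so a subsequence converges weakly in $H^1$ and uniformly. The limit satisfies the constraints and is a minimizer by lower semicontinuity. The kinetic energies then converge, so the convergence is strong. This gives existence and compactness, and the conservation laws give stability.

Next we exclude purely molecular minimizers. By (6), a state with $\psi_a=0$ has

$$
E/N\ge\epsilon/2-g\nu/8-g_-^2N^2/32 .
$$

Let $\lambda=3PL/(4\pi N)\in(0,3/4)$ and take

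$$
\psi_a=\sqrt{2\nu/3}\,\big(\sqrt{1-\lambda}+\sqrt\lambda\,e^{2\pi ix/L}\big),\qquad\psi_m=-\mathrm{sgn}(\gamma)\sqrt{\nu/6}.
$$

This state has the prescribed $N$ and $P$, and $n_a+n_m\le3\nu/2$. Therefore

$$
E/N<\pi^2/L^2+\epsilon/6+5g\nu/8-|\gamma|\sqrt\nu/(6\sqrt6).
$$

By (7), this is below the purely molecular bound.

The gradients of $N$ and $P$ are dependent only at plane waves. These have $P/N\in(\pi/L)\mathbb Z$ and are excluded. The Lagrange multiplier rule therefore shows that a minimizer is a travelling wave, with some velocity $v$.

If it did not react, its profile would be real by the Lemma. Then $P=vN$, while periodicity of $ue^{ivx}$ requires $vL\in\pi\mathbb Z$. This is again excluded.

Finally, $R=-j_a'/2$ has zero mean, so both integrals $\int\max(\pm R,0)$ are positive on the compact set of minimizers. They are continuous in $H^1$, and the last claim follows from stability. ∎

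## Oscillatory Excitations

We now construct reacting waves in closed form. Let $\Delta=g_ag_m-g_{am}^2$ and assume

$$
\Delta\,(g_a-2g_{am})>0,\qquad 2g_m\ne g_{am}.\tag{8}
$$

Off three exceptional surfaces, exactly one of the triples $\pm(g_a,g_m,g_{am})$ satisfies (8). Define

$$
\rho=\frac{g_a-2g_{am}}{2g_m-g_{am}},\quad p=\sqrt{\frac{2\Delta}{g_a-2g_{am}}},\quad b=\frac\gamma p,\quad k=b\Big(1+\frac1\rho\Big),\quad d=b+k .\tag{9}
$$

These definitions give

$$
g_a+\rho g_{am}=\rho p^2,\qquad g_{am}+\rho g_m=\tfrac12\rho p^2.\tag{10}
$$

The energy mismatch enters through a constant $c$ satisfying

$$
(g_m-2g_{am}+p^2)\,c=k^2-b^2-\epsilon .\tag{11}
$$

If the bracket vanishes, $\epsilon$ is fixed and $c$ is free. Otherwise $\epsilon$ determines $c$.

**Theorem 2.** *Assume (8) and (11). The system*

$$
-iu'=ku+pw\bar u,\qquad -iw'=-2bw-\rho pu^2\tag{12}
$$

*conserves $n_m-\rho n_a$, and each solution with $n_m-\rho n_a=c$ is a profile. Such solutions with nonconstant periodic densities exist if and only if*

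$$
\rho>0,\ \ -\tfrac13d^2<p^2c<d^2\quad\text{(in phase)},\qquad\text{or}\qquad\rho<0,\ \ c>0\quad\text{(out of phase)}.\tag{13}
$$

*They form the one-parameter family (17), (18), and all of them react. Every modulus $0<m<1$ occurs if $\rho>0$, and also if $\rho<0$ and $p^2c>d^2$.*

*Proof.* Equations (12) give $n_a'=-2pY$ and $n_m'=-2\rho pY$, which proves the conservation law. Differentiating (12) once, and using $pb=\gamma$ and $\rho(k-b)=b$, gives

$$
u''=\big[p^2(\rho n_a+n_m)-k^2\big]u+2\gamma w\bar u,\qquad w''=\big[2\rho p^2n_a-4b^2\big]w+2\gamma u^2 .
$$

This is (4) provided that

$$
2V_a=p^2(\rho n_a+n_m)-k^2,\qquad 4V_m=2\rho p^2n_a-4b^2.\tag{14}
$$

Write $n=n_a$ and insert $n_m=\rho n+c$. The terms linear in $n$ agree by (10). The constant terms agree by (11) if $\mu=(g_{am}-p^2/2)c+k^2/2$.

We integrate (12) as in Ref. [3]. It implies $Z'=-2idZ-ip(\rho n^2+2nn_m)$, so $h=pX+dn$ is constant. Consequently

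$$
j_a=h-bn,\qquad j_m=bn-2bc-\rho h,\qquad R=\tfrac b2\,n'.\tag{15}
$$

The first identity in (5) becomes

$$
n'^2=4F(n),\qquad F(n)=p^2n^2(\rho n+c)-(h-dn)^2 .\tag{16}
$$

Conversely, any $h$ and $n>0$ with $F(n)>0$ arise from the initial data $u=\sqrt n$, $w=(h-dn+i\sqrt F)/(pn)$.

Suppose $n$ oscillates between simple roots $e_1,e_2$ of $F$, labelled so that $e_2$ lies between $e_1$ and the third root $e_3$. With the convention $\mathrm{dn}^2=1-m\,\mathrm{sn}^2$,

$$
n=e_2+(e_1-e_2)\,\mathrm{cn}^2(\beta\xi,m),\qquad\beta^2=\rho p^2(e_3-e_1),\qquad m=\frac{e_2-e_1}{e_3-e_1}.\tag{17}
$$

The set $u=0$ is invariant under (12), so $n$ never vanishes. The fields are

$$
u=\sqrt n\,\exp\Big[i\!\int\!\Big(\frac hn-b\Big)d\xi\Big],\qquad w=\frac{h-dn-in'/2}{p\,n^2}\,u^2 .\tag{18}
$$

It remains to decide when such roots exist. Let $I$ be the interval where $n>0$ and $\rho n+c>0$. On $I$ put $G=pn\sqrt{\rho n+c}$ and $H_\pm=dn\pm G$. Then $F=(h-H_-)(H_+-h)$, and $F\le0$ at the finite ends of $I$.

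*Out of phase.* For $\rho<0$, the interval $I$ is nonempty exactly when $c>0$. Take $h\ne0$ strictly between $\inf H_-$ and $\sup H_+$. Then $F$ is positive somewhere in $I$, negative at $0$, and positive near $-\infty$. Hence $e_3<0<e_2<e_1$.

If $p^2c>d^2$, then $e_2,e_3\to0$ as $h\downarrow0$ while $e_1$ has a positive limit, so $m\to1$. As $h\uparrow\max H_+$, the roots $e_1,e_2$ merge and $m\to0$.

*In phase.* For $\rho>0$ we may take $d>0$, since $F$ is unchanged by $(d,h)\to(-d,-h)$. At the maximum of $n$ we need $F=0$ and $F'<0$. As $H_+$ is increasing, this forces $h=H_-$ and $G'<d$ there. Now

$$
G'=\frac{p\,(3n_m-c)}{2\sqrt{n_m}}
$$

has infimum $p\sqrt c$ for $c\ge0$, and $p\sqrt{-3c}$ for $c<0$. So (13) is necessary.

If (13) holds, $H_-$ increases on a single bounded interval $(n_-,n_+)$ and then decreases to $-\infty$. For $H_-(n_-)<h<H_-(n_+)$, the equation $H_-=h$ has roots $e_2\in(n_-,n_+)$ and $e_3>n_+$. Since $F>0$ just below $e_2$, there is a third root $e_1<e_2$ in the closure of $I$.

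At the upper end of this range of $h$, the roots $e_2,e_3$ merge at $n_+$. This root is exactly double because $G''(n_+)>0$, so $m\to1$. At the lower end $F$ has a double root at $n_-$, because either $H_-'(n_-)=0$ or $n_-=h=0$. There $m\to0$. Continuity gives every intermediate modulus. ∎

In the frame where the wave moves with velocity $v=b=\sqrt2\alpha/p$, the atomic current $j_a+bn=h$ is uniform. Then $\partial_tn_a=-2R$: the oscillation of the atomic density at a fixed point is caused entirely by the reaction.

As an example, $g_a=1$, $g_m=1/2$, $g_{am}=0$ gives $\rho=p=1$. Waves of every modulus then exist for all $-21\alpha^2<\epsilon<15\alpha^2$.

### Solitonic limits

For $\rho<0$, $p^2c>d^2$ and $h=0$, Eq. (18) becomes

$$
u=\frac{\beta\,\mathrm{sech}\,\beta\xi}{p\sqrt{-\rho}}\,e^{-ib\xi},\qquad w=\frac{-d+i\beta\tanh\beta\xi}{p}\,e^{-2ib\xi},\qquad\beta^2=p^2c-d^2 .
$$

This is the soliton of Refs. [9,10], so the out-of-phase waves are its cnoidal counterparts. For $\rho>0$ the limit $m\to1$ gives $n=e_2-(e_2-e_1)\,\mathrm{sech}^2\beta\xi$. This is a grey-grey soliton, with association on one flank and dissociation on the other.

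### Completeness of the cnoidal family

The ansatz of Ref. [8] has densities quadratic in $\mathrm{cn}^2$. We allow any degree and arbitrary phases.

**Theorem 3.** *Let $\Delta\ne0$. Suppose a profile has $u\not\equiv0$ and $J\neq0$. Suppose also that $n_a,n_m$ are polynomials in $\mathrm{cn}^2(\beta\xi,m)$, with $0<m\le1$, and are not both constant. Then (8) holds and, up to the reflection $\xi\to-\xi$, the profile solves (12) with $c=n_m-\rho n_a$ satisfying (11).*

*Proof.* Here "polynomial" refers to the variable $s=\mathrm{cn}^2$. Since $s'^2$ is a cubic in $s$, a polynomial $f$ of degree $l\ge1$ has $\deg f'^2=2l+1$ and $\deg f''=l+1$.

*Step 1: the currents are polynomials.* Equations (4) imply

$$
n_a''=2|u'|^2+4V_an_a+4\gamma X,\qquad n_m''=2|w'|^2+8V_mn_m+4\gamma X .\tag{19}
$$

They also have the first integral $\tfrac12|u'|^2+\tfrac14|w'|^2-\gamma X-\mathcal U$, where $\mathcal U(n_a,n_m)$ is the quadratic function with gradient $(V_a,V_m)$. Eliminating $|u'|^2$ and $|w'|^2$ gives

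$$
\tfrac52\gamma X=\tfrac14n_a''+\tfrac18n_m''-V_an_a-V_mn_m-\mathcal U+\text{const}.
$$

So $X$, $|u'|^2$ and $|w'|^2$ are polynomials. The same then holds for

$$
j_a^2=n_a|u'|^2-\tfrac14n_a'^2,\qquad j_m^2=n_m|w'|^2-\tfrac14n_m'^2,\tag{20}
$$

and for $j_a-j_m=(j_a^2-j_m^2)/J$. By the Lemma the wave reacts. Hence $j_a$ and $j_m$ are polynomials of a common degree $r\ge1$.

*Step 2: the degrees are one.* Let $A,B,C$ be the degrees of $n_a,n_m,X$. The degree of $Y^2=j_a'^2/4\gamma^2$ is odd, so it cannot cancel against $X^2$. Thus (5) gives

$$
2A+B=\max(2C,\,2r+1).\tag{21}
$$

It follows that $\deg(XY'-YX')\le C+r+1\le2A+B$. If $A\ne B$, the second identity in (5) then forces $r\le\min(A,B)$.

Combining (19) and (20) gives

$$
2V_an_a^2=\tfrac12n_an_a''-\tfrac14n_a'^2-j_a^2-2\gamma Xn_a ,
$$

and the same formula for $4V_mn_m^2$ with $a$ replaced by $m$ on the right. Therefore

$$
\deg V_a\le\max(1,\,2r-2A,\,C-A),\qquad\deg V_m\le\max(1,\,2r-2B,\,C-B).
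$$

Suppose $D=\max(A,B)\ge2$. By (21), $\deg V_a\le\max(1,B-1,B/2)<D$. If $A\le B$, the same bound holds for $V_m$. If $A>B$, then $1\le r\le B$ and $C-B\le A-B/2<A$, so again $\deg V_m<D$.

But $\Delta\ne0$ makes $n_a,n_m$ affine combinations of $V_a,V_m$, a contradiction. So $D=1$, and (21) gives $A=B=r=1$ and $C\le1$.

*Step 3: recovery of (12).* With $n=n_a$, we can now introduce real constants by

$$
n_m=\rho n+c,\qquad j_a=h-bn,\qquad p=\gamma/b,\qquad pX=\tilde h-\tilde dn,
$$

where $\rho,b\neq0$. A reflection makes $p>0$. Then $Y=-n'/2p$, and (16) holds with $\tilde h,\tilde d$ in place of $h,d$. Using $n''=2F'(n)$, the second identity in (5), divided by $n$, reads

$$
\rho\tilde dn^2-3\rho\tilde hn-2c\tilde h=b(1+2\rho)n^2+(J-h-2\rho h+2bc)n-2ch .
$$

Hence $\tilde d=b(2+1/\rho)$, $c(h-\tilde h)=0$ and $J-h=\rho(2h-3\tilde h)-2bc$.

If $c\ne0$, then $\tilde h=h$. If $c=0$, evaluate the polynomial identities (20) at $n=0$. They give $h^2=\tilde h^2=(2h-3\tilde h)^2$, and again $\tilde h=h$. With $k=\tilde d-b$ we obtain

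$$
-i\bar uu'=j_a-\tfrac i2n'=kn+pZ,\qquad -i\bar ww'=j_m-\tfrac i2n_m'=-2bn_m-\rho p\bar Z .
$$

The zeros of $u$ and $w$ are isolated, so (12) follows.

Comparison with (4) now yields (14), hence (10) and (11). From (10), $g_a-2g_{am}=\rho(2g_m-g_{am})$ and $2\Delta=p^2(g_a-2g_{am})$. As $\Delta\neq0$, these give (8) and (9). ∎

### Waves without net current

The hypothesis $J\ne0$ cannot be dropped. Let $\Delta\ne0$ and $\rho>0$. Put $g_*=2\Delta/(g_a-2g_{am})$, now of either sign, and $a=-\gamma/g_*$. For a real function $y(\xi)$ take

$$
u=(y+ia)/\sqrt\rho,\qquad w=a/\rho+iy .
$$

The identities (10) hold with $g_*$ in place of $p^2$. So there is one choice of $\mu$ and $\epsilon$ for which $V_a=g_*y^2+\gamma a/\rho$ and $2V_m=g_*y^2+\gamma a$.

With this choice, two of the four real equations in (4) hold identically. The other two both read

$$
y''=2g_*y^3+2\gamma a(1+2/\rho)\,y .
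$$

This gives sn waves for $g_*>0$, and cn and dn waves for $g_*<0$, where (8) fails. They have $J=0$ and $R=ay''/2\rho\not\equiv0$. Only the energy mismatch has to be tuned.

## Stability

Let $L$ be the least period of the density (17). By (18), $u(\xi+L)=e^{i\varphi}u(\xi)$ and $w(\xi+L)=e^{2i\varphi}w(\xi)$ for some $\varphi$. We consider $H^1$ perturbations with the same boundary conditions. A Galilean boost turns this into a ring holding one period.

The wave is *orbitally stable* if solutions starting close to it remain close, for all times, to its translates and phase rotations.

**Theorem 4.** *The waves of Theorem 2 are orbitally stable in the following cases.*

*(i) Let $\rho>0$ or $\rho\le-1$, let $0<p^2c<d^2$, and let $b^2(1+4\rho)>2\rho g_{am}c$. Then all waves of sufficiently small atomic density are stable.*

*(ii) Fix any $m\in(0,1)$ and $\tau\in(-\frac13,1)$. There is $\rho_0>0$ such that a stable wave of modulus $m$ exists whenever $0<\rho<\rho_0$, $g_m\ge0$ and $p^2c=\tau d^2$.*

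*Proof.* We use the energy method [12]. For a perturbation $f=(f_a,f_m)$ put $\delta_a=\mathrm{Re}\,\bar uf_a$ and $\delta_m=\mathrm{Re}\,\bar wf_m$. The second-order part of $E-\mu N$ is

$$
\begin{aligned}
Q=\int_0^L\Big[&\tfrac12|f_a'|^2+\tfrac14|f_m'|^2+V_a|f_a|^2+V_m|f_m|^2+\gamma\,\mathrm{Re}\,(\bar wf_a^2+2u f_a\bar f_m)\\
&+2g_a\delta_a^2+4g_{am}\delta_a\delta_m+2g_m\delta_m^2\Big].
\end{aligned}
$$

It suffices to show that $Q$ is $H^1$-coercive on the complex $L^2$-orthogonal complement of $\chi_1=(u,2w)$ and $\chi_2=(u',w')$. Indeed, the form $Q+K\sum_l|\langle\chi_l,f\rangle|^2$ is then coercive on all of $H^1$ for large $K$. Of the four real components of the $\langle\chi_l,f\rangle$, two are proportional to the first variations of $N$ and $P$. The other two vanish when $f$ is measured from the $L^2$-nearest point of the orbit. Hence, with $N_0,P_0$ the values on the wave, the conserved functional

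$$
E-\mu N+K\big[(N-N_0)^2+(P-P_0)^2\big]
$$

grows quadratically with the distance from the orbit, locally. This gives stability.

Coercivity of the augmented form survives small changes of $Q$, $\chi_1$, $\chi_2$, $L$ and $\varphi$, as one sees after rescaling the cell and removing the Bloch factors. We may also replace $\chi_1,\chi_2$ by any basis of their complex span. It is therefore enough to check a limiting form in each case. In both cases we remove the factors $e^{-ib\xi}$ and $e^{-2ib\xi}$ from atomic and molecular components respectively.

*(i)* Let $\kappa=\sqrt{d^2-p^2c}$. Take $u(0)=\eta$ and $w(0)=\sqrt{c+\rho\eta^2}$, and let $\eta\downarrow0$. Two roots of $F$ are $O(\eta^2)$ and the third tends to $\kappa^2/\rho p^2$, so $L\to\pi/\kappa$. Also $w\to\sqrt c$ and $u/\eta\to f_0$, where

$$
-if_0'=df_0+p\sqrt c\,\bar f_0,\qquad\text{and hence}\qquad f_0''=-\kappa^2f_0 .
$$

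In the limit $f_a$ is antiperiodic and $f_m$ is periodic. By (12), $\chi_1\to(0,2\sqrt c)$ and $(\chi_2+ib\chi_1)/\eta\to(f_0',0)$. The constraints become $\int f_m=0$ and $\int\bar f_0'f_a=0$.

By (14), the limiting form splits into blocks coupling the Fourier modes $\pm q$ of $f_a$ and of $f_m$:

$$
M_a=\begin{pmatrix}D_q-bq&\gamma\sqrt c\\ \gamma\sqrt c&D_q+bq\end{pmatrix},\qquad
M_m=\begin{pmatrix}\frac{q^2}4+g_mc-bq&g_mc\\ g_mc&\frac{q^2}4+g_mc+bq\end{pmatrix},
$$

where $D_q=bd+(q^2-\kappa^2)/2$.

For molecules, $q=2\kappa,4\kappa,\dots$ and $\det M_m=\frac{q^2}4\big(\frac{q^2}4+2g_mc-4b^2\big)$. By (10),

$$
\kappa^2+2g_mc-4b^2=\big[b^2(1+4\rho)-2\rho g_{am}c\big]/\rho^2>0 .
$$

So every $M_m$ has positive determinant and positive trace.

For atoms, $q=\kappa,3\kappa,\dots$ and $\det M_a=(q^2-\kappa^2)\big[bk+\frac14(q^2-\kappa^2)\big]$. The assumption on $\rho$ gives $bk\ge0$ and $bd>0$. So the blocks with $q\ge3\kappa$ are positive definite. The block $q=\kappa$ is nonnegative, with kernel $\{s_0f_0+s_1f_0':s_0,s_1\in\mathbb R\}$.

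On this kernel, the real part of the constraint gives $s_1=0$. Its imaginary part gives

$$
s_0\int\big(d|f_0|^2+p\sqrt c\,\mathrm{Re}\,f_0^2\big)=0,
$$

so $s_0=0$ because $|d|>p\sqrt c$. Since all blocks grow like $q^2$, the constrained form is coercive.

*(ii)* Rescale amplitudes, length and time so that $p=|d|=1$. Then $c=\tau$ and $\gamma=b=d\rho/(1+2\rho)$. Put $u=\rho^{-1/2}Ue^{-ib\xi}$ and $w=We^{-2ib\xi}$. System (12) becomes

$$
-iU'=dU+W\bar U,\qquad-iW'=-U^2,
$$

which does not contain $\rho$. By Theorem 2 we may fix a solution of modulus $m$. It satisfies the scalar defocusing equation

$$
-\tfrac12U''+|U|^2U=\tfrac12(1-\tau)U.\tag{22}
$$

At fixed $\rho$ and $p$, Eqs. (10) and (14) show that $g_m$ enters $Q$ only through $2g_m\int(\delta_m-\rho\delta_a)^2\ge0$. It therefore suffices to take $g_m=0$, so that $g_{am}=\rho/2$ and $g_a=\rho-\rho^2/2$.

As $\rho\to0$, we have $\rho^{1/2}\chi_1\to(U,0)$ and $\rho^{1/2}\chi_2\to(U',0)$. Up to an error $O(\rho^{1/2})\|f\|_{H^1}^2$, the form $Q$ equals

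$$
\int\Big[\tfrac12|f_a'|^2+\big(|U|^2-\tfrac{1-\tau}2\big)|f_a|^2+2(\mathrm{Re}\,\bar Uf_a)^2\Big]+\int\Big[\tfrac14|f_m'|^2+\tfrac12|U|^2|f_m|^2\Big].
$$

The second integral is coercive because $U\not\equiv0$. The first is the second variation for (22).

For it we use the result of Gallay and Hărăguş [13, Sec. 3]. It concerns any solution of (22) with $|U|$ nonconstant and periodic, and perturbations with the same least period and Floquet multiplier. The second variation then has one negative direction, its kernel consists of the two symmetry modes, and the Hessian of the action in the two wave parameters has negative determinant. By [12] it is coercive on the complex orthogonal complement of $U$ and $U'$. This is the required constraint space. ∎

Both regimes contain fully repulsive condensates. For the values $g_a=3$, $g_m=0.4$, $g_{am}=1$ used in Ref. [10], we have $\rho=-5$, and case (i) gives stable out-of-phase waves for $1.9\,b^2<c<8.1\,b^2$. Case (ii) applies, for instance, when $g_m=1/2$, $g_{am}=1/4$ and $g_a$ slightly exceeds $1/2$.

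## Conclusion

The atom-molecular condensate supports exact periodic waves with a nonzero, alternating reaction rate. Their existence is governed by the inequalities (8) and (13), with no equality imposed on the scattering strengths. For $\Delta\neq0$ they exhaust the current-carrying cnoidal waves that contain atoms, and stable members occur at every elliptic modulus. Outside (8), Theorem 1 still supplies a stable set of reacting waves.

The oscillation is local, since the number of molecules per period stays constant. All results concern the lossless mean-field model. We have not decided stability for the whole family or under perturbations of longer period, and we have not classified the waves with $J=0$.
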